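\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\topp}{\operatorname{top}}
\newcommand{\crit}{\mathrm{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}{\langle}
\newcommand{\er}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The lattice interchange model at large spin]
{The lattice interchange model at large spin and the ideal Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

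\begin{document}

\begin{abstract}
We consider the nearest-neighbour quantum ferromagnet on $\ZZ^d$ with
$\theta=2S+1$ states per site whose Hamiltonian is a sum of
transpositions. As $\theta\to\infty$ with $\beta=b\,\theta^{2/d}$, we
show that its free energy, and the cycle densities of the associated
weighted interchange process, converge to those of the ideal Bose gas.
For $d\geq3$ the limit has a phase transition at Einstein's value
$b_\crit=\zeta(d/2)^{2/d}/4\pi$. For large \emph{finite} $\theta$ we
prove exponential decay of correlations and absence of magnetization
for every $b<b_\crit$, and for every $b$ if $d\leq2$. Thus the critical
inverse temperature is at least $(b_\crit-o(1))\theta^{2/d}$, whereas
that of the Potts model is of order $\log\theta$.
\end{abstract}

\maketitle

\section{Introduction}

The interchange model is the $SU(\theta)$-invariant quantum ferromagnet
in which neighbouring spins interact by swapping their states. For
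$\theta=2$ it is the Heisenberg ferromagnet. T\'oth's
representation~\cite{toth}, see also~\cite{an,guw}, turns it into a
process of random transpositions weighted by
$\theta^{\#\mathrm{cycles}}$. On the complete graph,
Bj\"ornberg~\cite{bjo} computed the free energy and the critical
temperature for all integers $\theta\geq2$. He found that the transition
is discontinuous for $\theta\geq3$ and occurs at the same point as in
the $\theta$-state Potts model, and suggested that the two models may be
more deeply related. The long cycles were studied further in~\cite{bfu}.

The same questions on $\ZZ^d$ are much harder, in part because the model
is not reflection positive. For $\theta=2$ the low-temperature free
energy is known~\cite{cgs,klippel}, and spontaneous magnetization for
$d\geq3$ was recently proved in~\cite{openai}. For $\theta=1$, infinite
cycles for $d\geq5$ were established in~\cite{es}. These results concern
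very low temperatures and do not locate the transition. The
high-temperature bounds that we know of, such as the comparison with
percolation in~\cite{guw}, do not improve as $\theta$ grows. For $d=2$,
Mermin--Wagner arguments give polynomial decay of
correlations~\cite{kt,benassi}.

In this paper we solve the nearest-neighbour model in the limit of large
spin, in every dimension and across the transition. The answer is not
the Potts model but the ideal Bose gas. We also show that the whole
uncondensed phase of the limit persists at large finite spin.

\subsection{Model and main results}

Fix $d\geq1$, and let $\Lambda=(\ZZ/L\ZZ)^d$ be the torus with $n=L^d$
vertices, nearest-neighbour edges and supremum distance $|x-y|$. Each
vertex carries a copy of $\CC^\theta$, whose basis vectors we call
\emph{colours} $1,\dotsc,\theta$. Let $T_{xy}$ exchange the tensor
factors at $x$ and $y$, and let $P^a_x$ be the projection onto colour
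$a$ at $x$. Write $N_a(A)=\sum_{x\in A}P^a_x$ and $N_1=N_1(\Lambda)$.
For $\beta>0$ and $h\geq0$ put
\[
H=\sum_{xy}(1-T_{xy}),\qquad G=e^{-\beta H+hN_1},\qquad Z=\tr G,
\]
the sum being over edges. The limit
$z_\theta(\beta,h)=\lim_{L\to\infty}\frac1n\log Z$ exists and is convex
in each variable. The spontaneous magnetization and the critical point
are
\[
m_\theta(\beta)=\partial_h^+z_\theta(\beta,0)-\tfrac1\theta,\qquad
\beta_\crit(\theta)=\inf\{\beta:m_\theta(\beta)>0\}.
\]

Under a measure $\PP$, let each edge transpose its endpoints at rate $1$.
Let $\sigma_t\in\cS_n$ be the permutation at time $t$, and
$\sigma=\sigma_\beta$. For colourings
$\eta,\eta':\Lambda\to\{1,\dotsc,\theta\}$, the matrix entries of $G$ are
\begin{equation}\label{kernel}
G(\eta,\eta')=e^{hN_1(\eta)}\,\PP(\eta'\circ\sigma=\eta).
\end{equation}
Hence $Z=\EE\prod_\gamma(e^{h|\gamma|}+\theta-1)$, the product being
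over the cycles of $\sigma$. We write $\PP_{\theta,h}$ for the
probability measure obtained by weighting $\PP$ with this product, and
$\gamma_x$ for the cycle containing $x$. At $h=0$ and for $x\neq y$, the
quantum correlation is
$\el T_{xy}\er-\frac1\theta=(\theta-\frac1\theta)\PP_{\theta,0}(y\in\gamma_x)$.

For $b>0$ and $t\geq0$ define
\[
\varrho_k(t)=\frac{e^{-tk}}{(4\pi bk)^{d/2}},\qquad
g(t)=\sum_{k\geq1}\varrho_k(t),\qquad
F(t)=\sum_{k\geq1}\frac{\varrho_k(t)}k .
\]
These are the cycle densities, the density and the pressure of the ideal
Bose gas at fugacity $e^{-t}$. Let
\[
b_\crit=\frac{\zeta(d/2)^{2/d}}{4\pi}\quad\text{if }d\geq3,\qquad
b_\crit=\infty\quad\text{if }d\leq2,
\]
so that $g(0)=(b_\crit/b)^{d/2}$.

\begin{theorem}\label{free-thm}
For all $b>0$ and $h\geq0$,
\[
\lim_{\theta\to\infty}z_\theta(b\,\theta^{2/d},h)=z(b,h):=
\min_{t\geq h}\big(t+F(t)\big).
\]
\end{theorem}

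Since $F'=-g$, we have
\begin{equation}\label{z-int}
z(b,h)=h+\int_h^\infty\min\{1,g(t)\}\,dt .
\end{equation}
So the right derivative of $z(b,\cdot)$ at $0$ vanishes for
$b\leq b_\crit$. For $b>b_\crit$ it equals Einstein's condensate fraction
$1-(b_\crit/b)^{d/2}$.

The transition is also visible in the cycles at zero field. Let $t_*$ be
the minimizer in the definition of $z(b,0)$, and let $X_k$ be the
fraction of vertices in cycles of size $k$.

\begin{theorem}\label{cycle-thm}
Let $b>0$, $k\geq1$ and $\eps>0$. For all large $\theta$, at
$\beta=b\,\theta^{2/d}$,
\[
\limsup_{L\to\infty}\frac1n\log
\PP_{\theta,0}\big(|X_k-\varrho_k(t_*)|>\eps\big)<0 .
\]
\end{theorem}

Here $\sum_k\varrho_k(t_*)=\min\{1,(b_\crit/b)^{d/2}\}$. Thus for
$b>b_\crit$ a fraction $1-(b_\crit/b)^{d/2}$ of the vertices lies in
cycles whose size diverges with $\theta$.

Convergence of free energies cannot exclude a small positive
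magnetization at finite $\theta$. The next theorem does so, all the way
up to the transition of the limit.

\begin{theorem}\label{decay-thm}
Let $0<b<b_\crit$. There are $\theta_0,c,C,h_1>0$ such that for all
$\theta\geq\theta_0$, $\beta\leq b\,\theta^{2/d}$, $0\leq h\leq h_1$
and all $L$ large enough (depending on $\theta$),
\[
\PP_{\theta,h}\Big(\max_{x\in\gamma_0}|x|\geq r\,\theta^{1/d}\Big)
\leq Ce^{-cr}\quad(r\geq0),\qquad \EE_{\theta,h}|\gamma_0|\leq C .
\]
Moreover $m_\theta(\beta)=0$. Consequently, for $d\geq3$,
\begin{equation}\label{bc}
\liminf_{\theta\to\infty}\frac{\beta_\crit(\theta)}{\theta^{2/d}}
\geq\frac{\zeta(d/2)^{2/d}}{4\pi}.
\end{equation}
\end{theorem}

\subsection{Discussion}

The threshold in Theorem~\ref{decay-thm} is optimal, since by
Theorem~\ref{cycle-thm} the bound on $\EE_{\theta,0}|\gamma_0|$ fails for
every $b>b_\crit$. We expect equality in~\eqref{bc}, but \emph{we do not
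prove it}. That would require long-range order at fixed $\theta$ for all
$b>b_\crit$, whereas our results in that range take $\theta\to\infty$
first. In the other direction, convexity and Theorem~\ref{free-thm} give
$\limsup_\theta m_\theta(b\,\theta^{2/d})\leq1-(b_\crit/b)^{d/2}$ for
$b\geq b_\crit$.

The agreement with the Potts model found in~\cite{bjo} does not survive
in fixed dimension. For $d\geq2$ and large $\theta$, the Potts model has
a strongly first-order transition at
$\beta=(\frac1d+o(1))\log\theta$, see~\cite{lmmrs}. The interchange model
stays disordered far beyond this point. Furthermore $z(b,0)$ is
continuously differentiable in $b$. By convexity, any jumps of
$\partial_bz_\theta(b\,\theta^{2/d},0)$ therefore tend to zero, uniformly
on compact subsets of $(0,\infty)$.

The Bose gas picture is in the spirit of the Schwinger boson theory of
Arovas and Auerbach~\cite{aa}. There the number of bosons per site is
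proportional to $\theta$, while here it is one. For cycles in the ideal
gas see~\cite{suto}. The closest rigorous result that we know of is
Kupiainen's~\cite{kup}, which gives a mass gap for the \emph{classical}
$O(N)$ model at large $N$ above the critical temperature of the spherical
model. Its proof uses reflection positivity.

We borrow the superexponential estimate of Kipnis, Olla and
Varadhan~\cite{kov}, the inequality of Roepstorff~\cite{roep}, and the
imaginary gauge transformations used in~\cite{kt,benassi}. The key
further step is the cutting argument of Lemma~\ref{cut-lem}. It excises
pieces of a long cycle and compares the result, through the positivity
of $G$, with an ordinary colouring.

\subsection{Outline}

Section~\ref{upper-sec} bounds the partition function from above by that
of the Bose gas. Section~\ref{conv-sec} bounds the density of a single
colour, which gives the matching lower bound and
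Theorems~\ref{free-thm} and~\ref{cycle-thm}. In Section~\ref{pt-sec} the
same density bound, now in inhomogeneous fields, leads to
Theorem~\ref{decay-thm}. Two matrix estimates are proved in the
Appendix.

Throughout, $\ell=\theta^{1/d}$. Constants $C$ never depend on $\theta$
or $L$. We write $p_t$ for the transition kernel of the random walk that
crosses each edge at rate $1$. The matrix inequalities of H\"older,
Golden--Thompson and Segal can be found in~\cite{bhatia}; the last is
$\|e^{A+B}\|\leq\|e^{A/2}e^Be^{A/2}\|$ for Hermitian $A,B$.

\section{An upper bound on the partition function}\label{upper-sec}

In this section $\beta=b\ell^2$. Fix a real sequence $(u_k)$ with
finitely many non-zero terms, and let
$f(\sigma)=\prod_\gamma\theta e^{u_{|\gamma|}}$.

\begin{proposition}\label{upper-prop}
For every $t\geq0$,
\[
\limsup_{\theta\to\infty}\limsup_{L\to\infty}\frac1n\log\EE f(\sigma)
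\leq t+\sum_{k\geq1}e^{u_k}\frac{\varrho_k(t)}{k}.
\]
\end{proposition}

Put $\lambda=\log\theta$, $s=\lceil\ell/\lambda^2\rceil$ and
$L_0=s\theta^4$. We first reduce to $L=L_0$. Inserting one transposition
merges two cycles or splits one, so it changes $f$ by a factor at most
$C\theta$. Deleting an edge therefore decreases $\EE f$ by a factor at
most $e^{C\theta\beta}$. Adding an edge decreases it by a factor at most
$e^\beta$, since the edge is unused with probability $e^{-\beta}$. Cut a
large torus into cubes of side $L_0$ and $o(n)$ isolated vertices, and
close each cube into a torus. This shows that the inner upper limit
exceeds the value at $L=L_0$ by at most $C\theta\beta/L_0$, which tends
to $0$.

From now on in this section $L=L_0$, and $o(\cdot)$ refers to
$\theta\to\infty$. Note that $\log n!$ and $|\log f|$ are at most
$Cn\lambda$. Divide $\Lambda$ into $m=n/M$ cubic \emph{boxes} of volume
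$M=s^d$, and let $\cT\subset\cS_n$ be the subgroup preserving each box.

We let $H$ act on functions on $\cS_n$ by
$T_{xy}\phi(\pi)=\phi((x\,y)\pi)$, so that $-H$ generates $(\sigma_t)$.
Writing $\topp$ for the largest eigenvalue, the Feynman--Kac formula
gives, for piecewise continuous potentials $W_t$,
\begin{equation}\label{fk}
\EE\exp\int_0^\beta W_t(\sigma_t)\,dt\leq
\sqrt{n!}\,\exp\int_0^\beta\topp(W_t-H)\,dt .
\end{equation}

\subsection{Smoothing lemma}

\begin{lemma}\label{smooth-lem}
If $\rho$ is uniform in $\cT$ and independent of $\sigma$, then
$\EE f(\sigma)\leq e^{o(n)}\EE f(\rho\sigma)$.
\end{lemma}

\begin{proof}
Let $\Pi\phi(\pi)$ be the average of $\phi$ over the coset $\cT\pi$. Let
$H_0\leq H$ be the sum over the edges inside boxes. By
Lemma~\ref{mix-lem}, there is $\tau\leq C\beta/\lambda^3$ such that
$e^{-\tau H_0}\leq2^m\Pi$ entrywise.

Weight $\PP$ by $f(\sigma)$ and normalize. The law of $\sigma_t$ becomes
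$\mu_t=w_tv_t/\EE f$, where $w_t=e^{-tH}\delta_{\mathrm{id}}$ and
$v_t=e^{-(\beta-t)H}f$. For $t\geq\beta/2$ put
\[
W_t=\frac1\tau\log\frac{\mu_t}{\Pi\mu_t},\qquad
I_t=\tau\sum_\pi\mu_t(\pi)W_t(\pi),
\]
and put $W_t=0$ for $t<\beta/2$. Since $\Pi(e^{\tau W_t})=1$, the matrix
$e^{\tau W_t/2}\Pi e^{\tau W_t/2}$ has norm $1$. Segal's inequality gives
\[
e^{\tau\topp(W_t-H)}\leq\|e^{\tau W_t/2}e^{-\tau H_0}e^{\tau W_t/2}\|
\leq2^m .
\]
The weighted measure has density at most $e^{Cn\lambda}$ with respect to
$\PP$. By Jensen's inequality and~\eqref{fk},
\[
\frac1\tau\int_{\beta/2}^\beta I_t\,dt\leq
Cn\lambda+\frac\beta{2\tau}\,m\log2 .
\]
Hence we can fix $t$ with $I_t\leq Cn/\lambda^2+m\log2=o(n)$.

Let $\pi,\pi'$ have law $\mu_t$, lie in the same coset, and be
conditionally independent given this coset. By Jensen's inequality again,
\[
\frac{\el w_t,\Pi v_t\er}{\el w_t,v_t\er}
=E\Big[\frac{v_t(\pi')}{v_t(\pi)}\cdot
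\frac{\Pi\mu_t(\pi')}{\mu_t(\pi')}\Big]\geq e^{-I_t}.
\]
The denominator on the left is $\EE f(\sigma)$. The numerator is
$\EE f(\sigma'\rho\sigma_t)$, with $\sigma'$ an independent copy of
$\sigma_{\beta-t}$. As $f$ is a class function, this equals
$\EE f(\rho\sigma_t\sigma')=\EE f(\rho\sigma)$.
\end{proof}

\subsection{Comparison with independent walks}

Let $i(x)$ be the box containing $x$. Let $A_{ij}(\pi)$ be the number of
vertices of box $i$ that $\pi$ sends to box $j$. Define
\[
q_{ij}=\frac1M\sum_{i(x)=i,\ i(y)=j}p_\beta(x,y),\qquad
\tilde q_{ij}=q_{ij}+\frac1{m\theta}.
\]

\begin{lemma}\label{walk-lem}
Uniformly over the possible values $A$ of $A(\sigma)$,
\[
\PP(A(\sigma)=A)\leq e^{o(n)}\prod_{i,j}
\Big(\frac{M\tilde q_{ij}}{A_{ij}}\Big)^{A_{ij}}
+e^{-n\lambda^{3/2}/2}.
\]
\end{lemma}

\begin{proof}
Define $\psi_{ij}$ by
$e^{\psi_{ij}}=\theta^{-1}+A_{ij}/(M\tilde q_{ij})$. Then
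$|\psi_{ij}|\leq C\lambda$ and
$\sum_jq_{ij}e^{\psi_{ij}}\leq1+\theta^{-1}$. With
$\kappa=\lambda^5/\ell$, let
\[
\tilde\psi_i(y)=\min_z\big(\psi_{i,i(z)}+\kappa|y-z|\big).
\]
This function is $\kappa$-Lipschitz and at most $\psi_{i,i(y)}$. Equality
holds unless $y$ is within distance $C\ell/\lambda^4$ of another box,
which is the case for at most $Cn/\lambda^2$ vertices $y$.

For $x\in\Lambda$ set
$U_x(t,\cdot)=p_{\beta-t}\,e^{\tilde\psi_{i(x)}}$, and set
$U_t(\pi)=\prod_xU_x(t,\pi x)$. The arithmetic--geometric mean inequality
in each box gives $U_0(\mathrm{id})\leq(1+\theta^{-1})^n$. Since $\sigma$
is a bijection, on the event $A(\sigma)=A$ we have
\begin{equation}\label{U-end}
\log U_\beta(\sigma)\geq\sum_{i,j}A_{ij}\psi_{ij}-Cn/\lambda .
\end{equation}
For neighbours $y,z$ let $r_x(y,z)=U_x(t,z)/U_x(t,y)-1$. By translation
invariance of $p_t$, the function $\log U_x(t,\cdot)$ is
$\kappa$-Lipschitz. So $|r_x|\leq2\kappa$ and
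$r_x(z,y)=-r_x(y,z)+O(\kappa^2)$. The terms linear in $r$ cancel against
the time derivative in
\[
(\partial_t-H)U_t=W_tU_t,\qquad
W_t(\pi)=\sum_{yz}r_{\pi^{-1}y}(y,z)\,r_{\pi^{-1}z}(z,y).
\]
Therefore $U_\beta(\sigma)\exp(-\int_0^\beta W_t(\sigma_t)dt)$ has mean
$U_0(\mathrm{id})$. In view of~\eqref{U-end} and Markov's inequality, it
remains to show that
\begin{equation}\label{superexp}
\PP\Big(\int_0^\beta W_t(\sigma_t)\,dt>n\lambda^{-1/2}\Big)
\leq e^{-n\lambda^{3/2}/2}.
\end{equation}

Let $\phi$ be a real unit vector on $\cS_n$, and write $[\,\cdot\,]$ for
expectation under $\phi^2$. Let $J=\lceil\lambda^{12}\rceil$. Given an
edge $yz$ with $z-y$ a positive unit vector, let $y_k=y+k(z-y)$ and
$v_k(\pi)=r_{\pi^{-1}y_k}(y,z)$ for $0\leq k<J$. The contribution of this
edge to $W_t$ is $-v_0v_1+O(\kappa^3)$. For $k<k'$, the pair $(y_0,y_1)$
can be moved to $(y_k,y_{k'})$ by transpositions along this segment,
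using each edge at most twice. Hence
\[
\big|[v_0v_1]-[v_kv_{k'}]\big|\leq
C\kappa^2\sum_{e\text{ in the segment}}\|\phi-T_e\phi\| .
\]
Because $(\sum_kv_k)^2\geq0$, the average of $v_kv_{k'}$ over $k<k'$ is
at least $-4\kappa^2/(J-1)$. Summing over edges and using the
Cauchy--Schwarz inequality,
\[
[W_t]\leq Cn\kappa^2(J^{-1}+\kappa)+CJ\kappa^2\sqrt{n\el\phi,H\phi\er}.
\]
It follows that
\[
\beta\topp(\lambda^2W_t-H)\leq
Cn\beta\kappa^2\big(\lambda^2J^{-1}+\lambda^2\kappa
+\lambda^4J^2\kappa^2\big)\leq Cn,
\]
since $\beta\kappa^2=b\lambda^{10}$. Now~\eqref{fk} and Markov's
inequality give~\eqref{superexp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper-prop}]
By monotone convergence we may assume $t>0$. As $f$ is a class function,
$\EE f(\rho\sigma)=\EE f(\rho\sigma\rho')$ with $\rho'$ an independent
copy of $\rho$. Given $A(\sigma)=A$, the permutation $\rho\sigma\rho'$ is
uniform among the $(M!)^{2m}/\prod A_{ij}!$ permutations with these
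counts. Stirling's bounds give
\[
\frac{\prod A_{ij}!}{(M!)^m}\prod\Big(\frac M{A_{ij}}\Big)^{A_{ij}}
\leq\prod_{A_{ij}>0}e\sqrt{A_{ij}} .
\]
Call $(i,j)$ \emph{far} if the two boxes are at distance greater than
$\ell\lambda$. There are at most $Cm\lambda^{3d}$ other pairs, and they
contribute $e^{o(n)}$ to the last product. For far pairs we use
$e\sqrt{A_{ij}}\leq e^{A_{ij}}$. Put $q'_{ij}=e\tilde q_{ij}$ for far
pairs and $q'_{ij}=\tilde q_{ij}$ otherwise. The error term of
Lemma~\ref{walk-lem} contributes at most
$n!\,(\max f)\,e^{-n\lambda^{3/2}/2}\leq1$. We obtain
\[
\EE f(\rho\sigma)\leq1+\frac{e^{o(n)}}{(M!)^m}
\sum_\pi f(\pi)\prod_xq'_{i(x),i(\pi x)} .
\]
The last sum is the same for each of the $n!/(M!)^m$ maps
$i:\Lambda\to\{1,\dotsc,m\}$ with fibres of size $M$. Summing over
\emph{all} maps $i$, and using the exponential formula for cycles,
\[
\begin{split}
\frac1{(M!)^m}\sum_\pi f(\pi)\prod_xq'_{i(x),i(\pi x)}
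&\leq\frac1{n!}\sum_\pi\prod_\gamma
\theta e^{u_{|\gamma|}}\tr(q')^{|\gamma|}\\
&\leq\exp\Big(tn+\sum_{k\geq1}\frac{\theta e^{u_k-tk}}k\tr(q')^k\Big).
\end{split}
\]
The walk travels farther than $\ell\lambda$ in time $\beta$ with
probability at most $1/\theta$. So $q'\geq q$ entrywise, and the row sums
of $q'$ are at most $1+C/\theta$. Hence
$\tr(q')^k\leq\tr q^k+m((1+C/\theta)^k-1)$, and the last term contributes
$O(m)=o(n)$ to the exponent. Finally, $q$ is a compression of the positive
definite matrix $p_\beta$, so $\tr q^k\leq np_{k\beta}(0,0)$. The numbers
$\theta p_{k\beta}(0,0)$ are bounded and converge to $(4\pi bk)^{-d/2}$.
Dominated convergence and Lemma~\ref{smooth-lem} finish the proof.
\end{proof}

\section{Convergence results}\label{conv-sec}

\subsection{Lemmas}

Write $\nu(u)=1/(e^u-1)$. The first lemma is a linearized form of
Roepstorff's inequality~\cite{roep}.

\begin{lemma}\label{roep-lem}
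Let $\cH$ be a Hermitian matrix and
$\el\cdot\er=\tr(\cdot\,e^{-\cH})/\tr e^{-\cH}$. For any matrix $B$ put
$c_0=\el[B,B^*]\er$ and $c_1=\el[B,[\cH,B^*]]\er$. Then for all $u>0$,
\[
\el B^*B\er\geq\nu(u)c_0-|\nu'(u)|\,(c_1-uc_0).
\]
\end{lemma}

\begin{proof}
Expanding in eigenvectors of $\cH$ gives a positive measure on $\RR$
whose integrals of $e^{-\omega}$, $1-e^{-\omega}$ and
$\omega(1-e^{-\omega})$ are $\el B^*B\er$, $c_0$ and $c_1$. It suffices to
integrate the inequality
\[
e^{-\omega}\geq(1-e^{-\omega})\big(\nu(u)+\nu'(u)(\omega-u)\big).
\]
For $\omega>0$ this is the convexity of $\nu$. For $\omega\leq0$ the
right side is not positive.
\end{proof}

For $b,t,\tau>0$ and $\alpha\geq0$ define, with $\|\cdot\|$ the Euclidean
norm,
\[
u(p)=t+b\big(\|p\|+\alpha\sqrt d\,\big)^2,\qquad
I=\int_{\RR^d}e^{-\tau\|p\|^2}\nu(u(p))\frac{dp}{(2\pi)^d}.
\]
Then $I$ increases to $g(t)$ as $\alpha,\tau\downarrow0$.

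\begin{lemma}\label{dens-lem}
For each $I'<I$ there is $C$ such that the following holds for all large
$\theta$, and all $L$ large enough depending on $\theta$. Let
$\beta\leq b\ell^2$, and let $\el\cdot\er$ be the Gibbs state of
\[
\cH=\beta H-\sum_{x,a}h_a(x)P^a_x,\qquad0\leq h_a(x)\leq t .
\]
Let $\chi>0$ satisfy $\sum_x\chi_x^2=1$, and
$|\chi_y/\chi_x-1|\leq\alpha/\ell$ for neighbours $x,y$. Then for any
colour $a$, the density $\bar\rho=\sum_x\chi_x^2\el P^a_x\er$ satisfies
\[
(I'-1)\bar\rho\leq C/\theta .
\]
If $\chi$ is constant, then $(I'-1+\bar\rho)\bar\rho\leq C/\theta$.
\end{lemma}

\begin{proof}
For a colour $c\neq a$ let $E_x=|a\er\el c|$ act at $x$. For
$k\in(2\pi/L)\ZZ^d\cap(-\pi,\pi]^d$ let $f_x=\chi_xe^{ik\cdot x}$ and
$B=B_{c,k}=\sum_xf_xE_x$. In the notation of Lemma~\ref{roep-lem},
$c_0=\sum_x\chi_x^2\el P^a_x-P^c_x\er$. The fields contribute
\[
\sum_x\chi_x^2\,(h_a(x)-h_c(x))\el P^a_x-P^c_x\er
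\leq t\sum_x\chi_x^2\el\bar P_x\er,\qquad\bar P_x=P_x^a+P_x^c,
\]
to $c_1$. For an edge $xy$ write $T=T_{xy}$ and
$f_xE_x+f_yE_y=B_++B_-$, where
$B_\pm=\frac12(f_x\pm f_y)(E_x\pm E_y)$. Since $TB_\pm=\pm B_\pm T$,
\[
[B,[1-T,B^*]]=2T(B_-B_-^*+B_-^*B_-)-2T[B_+,B_-^*].
\]
The last term is a multiple of a real antisymmetric matrix. Its
expectation vanishes because $\cH$ is real. The first term equals
\[
\tfrac12|f_x-f_y|^2\big(T(\bar P_x+\bar P_y)
-2P^a_xP^c_y-2P^c_xP^a_y\big)
\leq\tfrac12|f_x-f_y|^2(\bar P_x+\bar P_y),
\]
as $T\leq1$ commutes with $\bar P_x+\bar P_y\geq0$. Also
\[
\tfrac12\sum_{y\sim x}|f_x-f_y|^2\leq
\chi_x^2\big(\|k\|+\alpha\sqrt d/\ell\big)^2 .
\]
Altogether $c_1\leq u\sum_x\chi_x^2\el\bar P_x\er$ with $u=u(\ell k)$.
Summing over $c\neq a$, we get $\sum c_0=\theta\bar\rho-1$ and
$\sum(c_1-uc_0)\leq2u$. Since $\nu(u)+2u|\nu'(u)|$ is bounded on
$[t,\infty)$, Lemma~\ref{roep-lem} yields
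\begin{equation}\label{mode}
\sum_{c\neq a}\el B_{c,k}^*B_{c,k}\er\geq\theta\bar\rho\,\nu(u(\ell k))-C.
\end{equation}

Let $w=p_{\tau\ell^2}$. Its Fourier transform $\hat w$ is positive, with
$\hat w(0)=1$ and $\hat w(k)\geq e^{-\tau\ell^2\|k\|^2}$. Moreover
$w(0,0)\leq C/\theta$. Multiply~\eqref{mode} by $\hat w(k)/n$ and sum
over $k$. The right side becomes at least $I'\bar\rho-C/\theta$, by
convergence of Riemann sums. The left side becomes
\[
\sum_{c\neq a}\sum_{x,y}\chi_x\chi_yw(x,y)\el E_x^*E_y\er .
\]
The terms with $x=y$ add up to at most $w(0,0)$. For $x\neq y$, the
Cauchy--Schwarz inequality gives
\[
\chi_x\chi_y|\el E_x^*E_y\er|\leq
\tfrac12\chi_x^2\el P^a_xP^c_y\er+\tfrac12\chi_y^2\el P^a_yP^c_x\er .
\]
Therefore
\[
I'\bar\rho\leq\frac C\theta+\bar\rho
-\sum_{x,y}\chi_x^2w(x,y)\el P^a_xP^a_y\er .
\]
The last sum is non-negative. If $\chi$ is constant, it is at least
$\el N_a(\Lambda)^2\er/n^2\geq\bar\rho^2$, because $\hat w\geq0$.
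\end{proof}

\subsection{The free energy}

\begin{proof}[Proof of Theorem~\ref{free-thm}]
Let $\beta=b\ell^2$ and $\bar\rho(h)=\frac1n\partial_h\log Z$. We have
$e^{-hn}Z\to1$ as $h\to\infty$, so
\begin{equation}\label{int-id}
\frac1n\log Z=h+\int_h^\infty(1-\bar\rho(t))\,dt .
\end{equation}
Apply Lemma~\ref{dens-lem} with constant $\chi$, with $\alpha=0$, and
with the field $t>0$ on colour $1$. Letting $\tau\downarrow0$ gives
\[
\liminf_{\theta\to\infty}\liminf_{L\to\infty}\,(1-\bar\rho(t))
\geq\min\{1,g(t)\}.
\]
By Fatou's lemma and~\eqref{z-int},
$\liminf_\theta z_\theta(\beta,h)\geq z(b,h)$.

Proposition~\ref{upper-prop} with $u_k\equiv0$ gives
$\limsup_\theta z_\theta(\beta,0)\leq z(b,0)$. By~\eqref{int-id},
\[
z_\theta(\beta,h)=z_\theta(\beta,0)+h
-\lim_{L\to\infty}\int_0^h(1-\bar\rho(t))\,dt ,
\]
and Fatou's lemma now gives the upper bound for every $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycle-thm}]
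Use Proposition~\ref{upper-prop} with $t=t_*$, $u_k=ku$ and all other
terms zero, and subtract the limit in Theorem~\ref{free-thm}. For every
real $u$ this gives
\[
\limsup_{\theta\to\infty}\limsup_{L\to\infty}\frac1n
\log\EE_{\theta,0}\,e^{unX_k}\leq\frac{e^{ku}-1}k\,\varrho_k(t_*).
\]
The right side is $u\varrho_k(t_*)+O(u^2)$. Apply Markov's inequality
with a small $u$ of each sign.
\end{proof}

\section{The phase transition}\label{pt-sec}

In this section $b<b_\crit$ and $\beta\leq b\ell^2$. We take $\theta$
large and then $L$ large. Since $g(0)>1$, we can fix $t,\alpha,\tau>0$
with $I>1$.

Let $\QQ$ be the law of the pair $(\sigma,\eta)$ with weight
\[
Z^{-1}e^{hN_1(\eta)}\mathbf 1\{\eta\circ\sigma=\eta\}\,\PP(\sigma).
\]
Thus $\sigma$ has law $\PP_{\theta,h}$, each cycle has one colour, and
$\eta$ has law $G(\eta,\eta)/Z$. We regard $N_a(A)$ as a function of
$\eta$. By a \emph{block} we mean a product of intervals, each containing
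at least $\ell$ vertices.

\subsection{Exponential moments}

\begin{lemma}\label{exp-lem}
There are $h_0,C_0>0$ such that if $0\leq h\leq h_0$, and each of
$S_1,\dotsc,S_\theta$ is a disjoint union of blocks (possibly empty),
then
\[
\QQ\Big[\exp\Big(h_0\sum_aN_a(S_a)\Big)\Big]\leq
\exp\Big(\frac{C_0}\theta\sum_a|S_a|\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi_a(x)=h_0e^{-\alpha\dist(x,S_a)/\ell}$, with $\phi_a=0$ if $S_a$
is empty. Then $\sum_x\phi_a(x)\leq C|S_a|$. Put
$\Phi=\sum_{x,a}\phi_a(x)P^a_x$. The left side is at most
$Z^{-1}\tr(e^\Phi G)$.

For neighbours, $|\phi_a(x)-\phi_a(y)|\leq2\alpha\phi_a(x)/\ell$. So the
operator $\Gamma$ of Lemma~\ref{gauge-lem} satisfies
$18\beta\Gamma\leq144\,db\alpha^2h_0\Phi$. Choose $h_0\leq t/3$ so small
that this is at most $\Phi$. That lemma, with $s_1=1$ and $s_2=0$, gives
\[
\log\frac{\tr(e^\Phi G)}Z\leq
\log\frac{\tr e^{-\beta H+hN_1+2\Phi}}Z=\int_0^2\el\Phi\er_s\,ds,
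\]
where $\el\cdot\er_s$ is the Gibbs state of $\beta H-hN_1-s\Phi$. Its
fields lie in $[0,t]$. Lemma~\ref{dens-lem} with
$\chi^2\propto\phi_a$ gives
$\el\Phi\er_s\leq(C/\theta)\sum_{x,a}\phi_a(x)$.
\end{proof}

\subsection{Cutting lemma}

Let $K$ be a large integer, to be chosen independently of $\theta$, and
let $R=\lceil K^2\ell\rceil$. Divide each coordinate circle into
intervals with between $R$ and $2R$ vertices. Their products are called
\emph{cells}. The cells form a torus, and $d(Q,Q')$ denotes its supremum
distance. Let $Q^+$ be the union of the cells within distance $1$ of $Q$.

A \emph{link} is an ordered pair $(Q,Q')$ of distinct cells. Its
\emph{length} is $r=d(Q,Q')$ and its \emph{region} is $W=Q^+\cup Q'$. We
have $|W|\leq v\theta$ with $v=2(12K^2)^d$. Put
\[
N=K+\lceil4C_0v/h_0\rceil,\quad\kappa=h_0/4,\quad
\eps=\tfrac14e^{-\kappa(N+K)},\quad h_1=h_0/8,
\]
and assume $h\leq h_1$. Fix a colour $c$. We say that a link is
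\begin{itemize}
\item \emph{crowded} if $N_c(W)>Nr$;
\item \emph{rough} if $r=1$ and more than $\eps\theta$ colours $a$ have
$N_a(W)>N$;
\item \emph{slow} if $r=1$, it is neither crowded nor rough, and $W$
contains $K+1$ distinct vertices $y,\sigma y,\dotsc,\sigma^Ky$ of colour
$c$;
\item \emph{fast} if it is not crowded, and $W$ contains vertices
$y,\sigma y$ of colour $c$ with $|y-\sigma y|\geq rK\ell/3$.
\end{itemize}

\begin{lemma}[Cutting lemma]\label{cut-lem}
Given $\delta>0$, one can choose $K$ so that the following holds for all
large $\theta$. Take any $j$ links with lengths $r_1,\dotsc,r_j$ and
disjoint regions $W_1,\dotsc,W_j$, and any one of the four types. The
probability that all $j$ links are of this type is at most
$\delta^{r_1+\dotsb+r_j}$.
\end{lemma}

\begin{proof}
\emph{Crowded links.} Since $C_0v\leq h_0N/4$, Lemma~\ref{exp-lem} and
Markov's inequality give the bound $\exp(-\frac34h_0N\sum_ir_i)$.

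\emph{Rough links.} Let $k=\lceil\eps\theta\rceil$, and choose for each
$i$ a set of $k$ colours that have $N_a(W_i)>N$. For each such choice,
apply Lemma~\ref{exp-lem} with $S_a$ the union of the $W_i$ for which $a$
was chosen. Using $K\leq N$, we get the bound
\[
\Big(\tbinom\theta k\,e^{-3h_0Nk/4}\Big)^j\leq
\big(4e^{1-h_0N/4}\big)^{kj}.
\]
This is at most $\delta^j$ for large $K$.

\emph{Slow links.} Let $\psi(k)=e^{\kappa k}\mathbf 1\{k\leq N+K\}$. For a
colouring $\xi$ define the weights
\[
\Psi_i(\xi,a)=\frac{\psi(N_a(W_i))}{\sum_{a'}\psi(N_{a'}(W_i))},
\]
where the counts refer to $\xi$ and $0/0=0$. Consider $(\sigma,\eta)$ for
which all $j$ links are slow. Select vertices $y_i$ as in the definition,
and put $y_i'=\sigma^Ky_i$. Given colours $a_1,\dotsc,a_j\neq c$, let
$\xi$ be obtained from $\eta$ by giving colour $a_i$ to
$y_i,\dotsc,\sigma^{K-1}y_i$ for each $i$. Then $\sigma$ carries $\xi$ to
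$\xi\circ\pi$, where $\pi=\prod_i(y_i\,y_i')$; that is,
$(\xi\circ\pi)\circ\sigma=\xi$. Also $N_1(\eta)\leq N_1(\xi)+Kj$.

The weight $\Psi_i(\xi,a_i)$ depends on $a_i$ and not on the other chosen
colours. Let $D_i$ be the sum of $e^{\kappa N_a(W_i)}$ over the colours
$a\neq c$ with $N_a(W_i)\leq N$, the counts now referring to $\eta$. As
the link is not rough, $D_i\geq(1-\eps)\theta-1\geq\theta/2$. Recolouring
changes only two counts in $W_i$. So for large $\theta$ the denominator
of $\Psi_i(\xi,a_i)$ is at most
$D_i+(\eps\theta+2)e^{\kappa(N+K)}\leq2D_i$. The numerators add up to
$e^{\kappa K}D_i$ as $a_i$ varies. Therefore
\[
\sum_{a_1,\dotsc,a_j\neq c}\ \prod_i\Psi_i(\xi,a_i)\geq
\big(\tfrac12e^{\kappa K}\big)^j .
\]
Given $\sigma$ and the $y_i$, the colouring $\xi$ determines $\eta$ and
the $a_i$. By~\eqref{kernel} we conclude that
\begin{equation}\label{cut}
\big(\tfrac12e^{(\kappa-h)K}\big)^jZ\,\QQ(\text{all slow})\leq
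\sum_{\xi,(y_i),(y_i')}G(\xi,\xi\circ\pi)\prod_i\Psi_i(\xi,\xi(y_i)).
\end{equation}
The sum runs over $y_i\neq y_i'$ in $W_i$, and over $\xi$ with
$\xi(y_i')=c$ and $N_c(W_i)\leq N$ for all $i$.

The matrix $G$ is positive definite, so
\[
G(\xi,\xi\circ\pi)\leq\tfrac12G(\xi,\xi)
+\tfrac12G(\xi\circ\pi,\xi\circ\pi).
\]
These two terms contribute equally to~\eqref{cut}. Indeed, replacing
$\xi$ by $\xi\circ\pi$ preserves all counts in each $W_i$ and only
exchanges the roles of $y_i$ and $y_i'$. For fixed $\xi$ there are at
most $N$ choices of each $y_i'$, and
\[
\sum_{y\in W_i}\Psi_i(\xi,\xi(y))=\sum_aN_a(W_i)\Psi_i(\xi,a)\leq N+K .
\]
So the right side of~\eqref{cut} is at most $Z(N(N+K))^j$, and
\[
\QQ(\text{all slow})\leq\big(4N^2e^{-\kappa K/2}\big)^j .
\]
Since $N$ is polynomial in $K$, this is at most $\delta^j$ for large $K$.

\emph{Fast links.} Divide each cell into blocks with sides at most
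$2\lceil\ell\rceil$. At the cost of a factor $v^{2j}$, we may fix such
blocks $q_i,q_i'\subset W_i$ and require that $y_i\in q_i$ and
$y_i'=\sigma y_i\in q_i'$, where $y_i$ is as in the definition. For large
$K$ we then have $\dist(q_i,q_i')\geq r_iK\ell/4$. Call this event
$\mathcal F$.

Introduce $j$ new colours, and consider colourings that use each new
colour exactly once, the $i$th at a vertex $Y_i$. Define $G$ on the span
of these colourings by the same formula as before; $Z$ keeps its original
meaning. Giving $y_i$ the $i$th new colour turns $\eta$ into a colouring
$\xi$, which $\sigma$ carries to $\xi'=\xi\circ\prod_i(y_i\,y_i')$. Hence
\[
Z\,\QQ(\mathcal F)\leq e^{hj}\sum_{(\xi,\xi')}G(\xi,\xi').
\]
In this sum, $Y_i(\xi)\in q_i$ and $Y_i(\xi')\in q_i'$. Moreover $\xi'$
arises from $\xi$ by exchanging each new colour with a vertex of colour
$c$ in $W_i$, and $N_c(W_i)\leq Nr_i$. In particular, each $\xi$ and each
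$\xi'$ belongs to at most $\prod_iNr_i$ pairs.

Let $\Phi=\sum_i\dist(Y_i,q_i)/\ell$, and define $\Phi'$ in the same way
with $q_i'$. Then $\Phi+\Phi'\geq\frac K4\sum_ir_i$ on all colourings.
Write $G=G^{1/2}G^{1/2}$, and insert this inequality between the two
factors, whose entries are non-negative. The Cauchy--Schwarz inequality
gives
\[
\sum_{(\xi,\xi')}G(\xi,\xi')\leq
\sqrt{\Sigma\Sigma'}\,\prod_iNr_ie^{-r_iK/4},
\]
where
\[
\Sigma=\sum_{\xi:\,\Phi(\xi)=0}\big(G^{1/2}e^{2\Phi}G^{1/2}\big)(\xi,\xi)
\leq\tr\big(e^{-3\Phi}G^{1/2}e^{2\Phi}G^{1/2}\big)
\]
and $\Sigma'$ is defined likewise with $\Phi'$. For this $\Phi$ we have
$\beta\Gamma\leq2dbj$ in Lemma~\ref{gauge-lem}. That lemma and the
Golden--Thompson inequality give $\Sigma\leq C^j\tr(e^{-\Phi}G)$.

In the last trace, each new colour sits on a fixed point of $\sigma$. In
$Z$, a fixed point has weight at least $\theta$. Thus
\[
\tr(e^{-\Phi}G)\leq Z\prod_i\frac1\theta\sum_xe^{-\dist(x,q_i)/\ell}
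\leq C^jZ,
\]
with $C$ independent of $K$. The same bounds hold for $\Sigma'$.
Altogether
\[
\QQ(\text{all fast})\leq\prod_iCv^2Nr_ie^{-r_iK/4},
\]
which is at most $\delta^{\sum r_i}$ for large $K$.
\end{proof}

\subsection{The critical point}

\begin{proof}[Proof of Theorem~\ref{decay-thm}]
Let $\cE_c(Q,k)$ be the event that some cycle of colour $c$ meets both
$Q$ and a cell at distance at least $k$ from $Q$. We claim that $K$ can be
chosen so that
\begin{equation}\label{peierls}
\QQ(\cE_c(Q,k))\leq Ce^{-k}\qquad(k\geq0).
\end{equation}
We may assume $k\geq3$, so that the cycle is not contained in any set
$(Q')^+$.

Follow the cycle from one of its vertices in $Q$ by a sequence of
\emph{moves}. From a vertex $x$, examine the next $K$ steps. If all have
length at most $R/K$, move to $\sigma^Kx$. Otherwise move to the endpoint
of the first longer step. Suppose that $x$ lies in the cell $Q'$. In the
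first case, $x,\dotsc,\sigma^Kx$ lie in $(Q')^+$, and they are distinct
because the cycle leaves that set. In the second case, the long step
starts in $(Q')^+$. If it ends in a cell at distance $r$ from $Q'$, its
length is at least $\max\{R/K,(r-2)R\}\geq rK\ell/3$.

Each vertex of the cycle lies within distance $R$ of the start of some
move. So the moves reach a cell at distance at least $k-1$ from $Q$. Erase
loops from the sequence of cells visited up to that point. We obtain
distinct cells $Q=Q_0,Q_1,\dotsc,Q_m$, with a move from $Q_{i-1}$ to
$Q_i$ for each $i$. Every link $(Q_{i-1},Q_i)$ is therefore of at least
one of the four types. Their total length $M$ is at least $k-1$.

As the cells are distinct, each region meets at most $\Delta=\Delta(d)$
others. So there is a family of these links, of a common type and with
disjoint regions, whose total length is at least $M/(4\Delta+4)$. At most
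$3^{dr}$ cells lie at distance $r$ from a given cell. Hence there are at
most $(2\cdot3^d)^M$ sequences of total length $M$, and each has at most
$2^M$ subfamilies. By Lemma~\ref{cut-lem},
\[
\QQ(\cE_c(Q,k))\leq\sum_{M\geq k-1}4\,(4\cdot3^d)^M\delta^{M/(4\Delta+4)} .
\]
A small enough $\delta$ gives~\eqref{peierls}. We now fix $K$.

By Lemma~\ref{exp-lem}, each moment of $N_c(Q)$ is bounded uniformly in
$\theta$, $c$ and $Q$. Also $|Q|\geq\theta$. Use translation invariance to
average the base point over a cell $Q$. With
$k=\max\{0,\lfloor r\ell/2R\rfloor-1\}$ we get
\[
\PP_{\theta,h}\Big(\max_{x\in\gamma_0}|x|\geq r\ell\Big)\leq
\frac1{|Q|}\sum_c\QQ\big[N_c(Q)\mathbf 1_{\cE_c(Q,k)}\big]\leq Ce^{-k/2}.
\]
In the same way, by H\"older's inequality,
\[
\EE_{\theta,h}|\gamma_0|\leq\frac1{|Q|}\sum_c\sum_{Q'}
\QQ\big[N_c(Q)N_c(Q')\mathbf 1_{\cE_c(Q,d(Q,Q'))}\big]\leq C .
\]
These are the two bounds of the theorem. Finally,
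\[
\frac1n\partial_h\log Z=\EE_{\theta,h}\Big[
\frac{e^{h|\gamma_0|}}{e^{h|\gamma_0|}+\theta-1}\Big]
\in\Big[\frac1\theta,\ \frac1\theta+h\,\EE_{\theta,h}|\gamma_0|\Big].
\]
Integrating, $z_\theta(\beta,h)-z_\theta(\beta,0)=h/\theta+O(h^2)$ for
$0\leq h\leq h_1$. Hence $m_\theta(\beta)=0$ for all
$\beta\leq b\,\theta^{2/d}$, and~\eqref{bc} follows on letting
$b\uparrow b_\crit$.
\end{proof}

\appendix

\section{Mixing in a box}

The following bound combines the arguments of~\cite{ds} and~\cite{dsc}.

\begin{lemma}\label{mix-lem}
Let $B$ be a cube of side $s\geq2$ and volume $M$, and let $H_B$ be the
sum of $1-T_e$ over its edges, acting on functions on $\cS_M$. If
$\tau=24ds^2\log M$, then every entry of $e^{-\tau H_B}$ is at most
$2/M!$.
\end{lemma}

\begin{proof}
If $x$ and $y$ are joined by a path of $r$ edges, then $(x\,y)$ is a
product of transpositions along the path in which each edge occurs at
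most twice. So $1-T_{xy}\leq4r\sum_e(1-T_e)$, the sum being over the path.
Use the paths that adjust one coordinate at a time. They have length at
most $ds$, and each edge lies on at most $sM$ of them. Thus
\[
H':=\sum_{\{x,y\}\subset B}(1-T_{xy})\leq4ds^2MH_B .
\]
On the irreducible representation indexed by $\mu\vdash M$, of dimension
$d_\mu$, Frobenius' formula (see~\cite{ds}) shows that $H'$ is the scalar
\[
\binom M2-\frac12\sum_i\mu_i(\mu_i-2i+1)\geq\frac{Mj}2,\qquad j=M-\mu_1 .
\]
Deleting the first row shows that
$\sum_{\mu_1=M-j}d_\mu^2\leq\binom Mj^2j!\leq M^{2j}$. Hence
$\tr e^{-\tau H_B}\leq\sum_{j\geq0}M^{2j-3j}\leq2$. The matrix is positive
definite with constant diagonal, so the claim follows.
\end{proof}

\section{A trace inequality}

Here the set of colours may be any finite set, and we may restrict to the
colourings in which some colours occur a prescribed number of times.

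\begin{lemma}\label{gauge-lem}
Let $\Phi=\sum_{x,a}\phi_a(x)P^a_x$, where the $\phi_a$ are real and
$|\phi_a(x)-\phi_a(y)|\leq\frac16$ for neighbours $x,y$. Put
\[
\Gamma=\sum_{x,a}P^a_x\sum_{y\sim x}(\phi_a(x)-\phi_a(y))^2 .
\]
For $s_1,s_2\in[-3,3]$ and $s=s_1+s_2$,
\[
\tr\big(e^{s_1\Phi}G^{1/2}e^{s_2\Phi}G^{1/2}\big)\leq
\tr\exp\big(-\beta H+hN_1+s\Phi+18\beta\Gamma\big).
\]
\end{lemma}

\begin{proof}
For an edge $xy$ let $T=T_{xy}$ and $D=\Phi-T\Phi T$. The matrix $D$ is
diagonal and anticommutes with $T$. For $|t|\leq3$, the Hermitian part of
$e^{t\Phi}Te^{-t\Phi}=e^{tD}T$ is
\[
\cosh(tD)\,T\leq T+\cosh(tD)-1\leq T+9D^2 .
\]
The sum of $D^2$ over all edges is at most $2\Gamma$. So the Hermitian
part of $A_t=e^{t\Phi}(\beta H-hN_1)e^{-t\Phi}-s\Phi$ is at least
$A=\beta H-hN_1-s\Phi-18\beta\Gamma$.

Let $\delta=1/(2m)$. Put $t_1=s_1$ and $t_{k+1}=t_k-\delta s$, except that
$t_{m+1}=t_m-\delta s+s_2$. Then $|t_k|\leq3$ for $k\leq2m$, and
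$t_{2m}=\delta s$. Consequently
\[
e^{s_1\Phi}G^{1/2}e^{s_2\Phi}G^{1/2}=\prod_{k=1}^{2m}G_k,\qquad
G_k=e^{t_k\Phi}G^\delta e^{-t_k\Phi}e^{\delta s\Phi}.
\]
For a fixed system, $G_k=1-\delta A_{t_k}+O(\delta^2)$ uniformly in $k$.
Thus $G_k^*G_k\leq1-2\delta A+O(\delta^2)$. By H\"older's inequality and
the monotonicity of eigenvalues,
\[
\Big|\tr\prod_kG_k\Big|\leq\max_k\tr(G_k^*G_k)^m
\leq\tr\big(1-A/m+O(m^{-2})\big)^m .
\]
The right side tends to $\tr e^{-A}$ as $m\to\infty$.
\end{proof}

\end{document}
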